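# Strict and strong log-concavity of the first eigenfunction of the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u>0$ be the first Dirichlet eigenfunction of the $p$-Laplacian on a bounded convex domain in $\mathbb R^N$ of diameter $d$. For every $N\ge2$ and $p>1$, we prove that $u$ has exactly one critical point and that $\log u$ is strictly concave. We prove the corresponding statement for the $p$-torsion function and for Lane–Emden equations. For $p\neq2$ and general convex domains, this was known only in the plane. We then prove a nonlinear version of the Andrews–Clutterbuck Hessian estimate: if $p>2$, then $D^2\log u\le -c(N,p)\,d^{-2}I$ on every bounded convex domain. For $p<2$, strong log-concavity fails on every such domain.

## 1. Introduction

Throughout, $N\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and $\Omega\subset\mathbb R^N$ is a bounded open convex set of diameter $d$. No boundary regularity is assumed. Let $u>0$ be the first Dirichlet eigenfunction of $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ on $\Omega$.

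### Known results

For $p=2$, Brascamp and Lieb [BL] proved that $\log u$ is concave. The constant rank theorem [CF, KL] shows that the concavity is strict. Andrews and Clutterbuck [AC] proved the estimate
$$
\Big\langle\nabla\log u(y)-\nabla\log u(x),\frac{y-x}{|y-x|}\Big\rangle\le-\frac{2\pi}{d}\tan\frac{\pi|y-x|}{2d},
$$
which gives $D^2\log u\le-\pi^2d^{-2}I$ and is the key to their proof of the fundamental gap conjecture.

For $p\ne2$, Sakaguchi [Sa] proved in 1987 that $\log u$ is concave. Two questions remained.

1. *Is the concavity strict, and is the maximum point unique?* The equation degenerates on the set of maximum points, and the constant rank theorem can fail there. Borrelli, Mosconi and Squassina [BMS2] gave a positive answer for $N=2$, and showed that their reflection method does not extend to higher dimensions. For $N\ge3$, apart from symmetric domains (see [DS]), the critical set was known only to be a compact convex null set. See [GS, §1] for a survey.

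2. *Is there a modulus of concavity that depends on the domain only through its diameter?* Chen [Ch] studied the flux $X=|\nabla\log u|^{p-2}\nabla\log u$. He proved that its one-dimensional modulus holds on intervals and balls, but fails on general convex domains for every $p\ne2$. The gap estimates of Chen and Hauer [CH] are obtained without such a modulus.

### New results

We answer the first question for all $N$ and $p$, and the second for all $p>2$.

**Theorem A.** *Let $0\le q\le p-1$ and $\lambda>0$. Let $u\in W^{1,p}_0(\Omega)$ be a positive weak solution of $-\Delta_pu=\lambda u^q$. Put $v=-\log u$ if $q=p-1$, and $v=-u^{(p-1-q)/p}$ otherwise.*

*Then $u$ has exactly one critical point $x_0$, and $D^2v>0$ in $\Omega\setminus\{x_0\}$. In particular, $v$ is strictly convex. Moreover, in a punctured neighbourhood of $x_0$,*
$$
D^2v\ge c|\nabla v|\,I,\qquad c|x-x_0|^{2p'}\le v(x)-v(x_0)\le C|x-x_0|^{p'}, \tag{1.1}
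$$
*where $c,C>0$ depend on $u$.*

The case $q=p-1$ is the first eigenfunction, and $q=0$ is the $p$-torsion function.

**Theorem B.** *Let $p>2$. There is $c=c(N,p)>0$ such that, for every $\Omega$, the first eigenfunction satisfies*
$$
D^2\log u\le-\frac{c}{d^2}\,I\qquad\text{in }\Omega\setminus\{x_0\}.
$$
*Equivalently, for all $x,y\in\Omega$,*
$$
\langle\nabla\log u(y)-\nabla\log u(x),\,y-x\rangle\le-c\,\frac{|y-x|^2}{d^2}. \tag{1.2}
$$

The constant does not deteriorate as $\Omega$ collapses. For the flux, (1.2) and the inequality $\big||\xi|^{p-2}\xi-|\eta|^{p-2}\eta\big|\ge2^{2-p}|\xi-\eta|^{p-1}$ give
$$
|X(y)-X(x)|\ge 2^{2-p}\big(c|y-x|/d^2\big)^{p-1}.
$$

**Sharpness.** If $p<2$, then $p'>2$, so the upper bound in (1.1) rules out (1.2) on every domain. Together with [AC], this shows that *the first eigenfunction is strongly log-concave if and only if $p\ge2$.*

For $p>2$, the power of $|y-x|$ in (1.2) is optimal. Consider the boxes $(-\frac12,\frac12)\times(-\delta,\delta)^{N-2}\times(-\varepsilon,\varepsilon)$, with $u(0)=1$. By [Ch, Theorem 1.5], $\log u$ converges along the first axis to $\frac2p\log\cos\pi x_1$ as $\varepsilon\to0$. Letting $\delta\to0$ also shows that $c(N,p)\le2\pi^2/p$.

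We do not determine the best constant in Theorem B, or whether it can be taken independent of $N$. We also do not recover the blow-up of the tangent as $|y-x|\to d$. For $p<2$ we do not claim that the exponent $2p'$ in (1.1) is optimal.

### Method

For Theorem A we make the constant rank argument quantitative at the critical set. We derive a viscosity inequality for the least eigenvalue of $D^2v$, in the spirit of [BIS], and compare that eigenvalue with a convex function of $\nabla v$. This bounds the curvature of the level sets from below, uniformly up to the critical level.

For Theorem B we bound the Hessian of the Legendre transform of $-\log u$. We apply the concavity function of Korevaar and Kennington [Ko, Ke] to the dual equation, using the inverse convexity behind [ALL] and a reflection coupling as in [IL, AC].

The main difficulty is an error term of size $|\nabla\log u|^{-2}$. For $p\le3$ this is not integrable for the one-dimensional profile. We show that, after subtracting an explicit function, the error acquires a factor controlled by the $2\times2$ minors of the Hessian. It can then be absorbed by a Green potential of the linearized operator. Weighted estimates for that operator go back to Damascelli and Sciunzi [DS].

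### Notation and standard facts

We write $S:T=\operatorname{tr}(ST^{\mathsf T})$. For $\xi\ne0$ put $s=|\xi|$ and
$$
A(\xi)=D^2\big(|\xi|^p/p\big)=s^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{s^2}\Big).
$$
Then $A\asymp s^{p-2}I$ and $|D^jA|\le Cs^{p-2-j}$.

The solutions in Theorem A belong to $C(\overline\Omega)\cap C^{1,\alpha}_{\rm loc}(\Omega)$ and vanish on $\partial\Omega$; see [To] for the interior regularity. They are smooth wherever their gradient is nonzero. The function $v$ of Theorem A is convex by [Sa, BMS1]. The statement for arbitrary bounded convex domains is recorded in [GS, Theorem 1.3].

## 2. Proof of Theorem A

We prove a more general statement.

**Proposition 1.** *Let $v\in C^{1,\alpha}_{\rm loc}(\Omega)$ be a convex weak solution of*
$$
\Delta_pv=F(v,|\nabla v|^p).
$$
*Here $F$ is smooth and positive on $\mathcal I\times[0,\infty)$ for an open interval $\mathcal I\supset v(\Omega)$, and $1/F$ is convex in its first variable. Suppose that $K=\{\nabla v=0\}$ is nonempty and compact. Then $K$ is a single point $x_0$, $D^2v>0$ in $\Omega\setminus\{x_0\}$, and (1.1) holds near $x_0$.*

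This implies Theorem A. Indeed, there $K$ is the set of maximum points of $u$, so it is nonempty and compact. If $q=p-1$, then $\Delta_pv=\lambda+(p-1)|\nabla v|^p$. If $q<p-1$ and $k=(p-1-q)/p$, then
$$
\Delta_pv=\frac{\lambda k^{p-1}+(p-1)(k^{-1}-1)|\nabla v|^p}{-v}.
$$
In both cases $1/F$ is affine in $v$.

*Proof of Proposition 1.* On $\Omega\setminus K$ the function $v$ is smooth. Write $\xi=\nabla v$, $s=|\xi|$ and $M=D^2v$, and let $\kappa\ge0$ be the least eigenvalue of $M$. Regard $F$ as a function of $(v,\xi)$, so that the equation reads $A(\xi):M=F$.

Fix an open set $V$ with $K\subset V\Subset\Omega$. Constants in this proof may depend on $v$, $F$ and $V$. On $V\setminus K$, the quantities $s$, $F$, $1/F$, $F_v$, $F_\xi$ and $F_{v\xi}$ are bounded, and $|F_{\xi\xi}|\le Cs^{-2}$. Since $M\ge0$, the equation gives
$$
|M|\le Cs^{2-p}. \tag{2.1}
$$
Define
$$
\mathcal M\phi=A:D^2\phi+b\cdot\nabla\phi,\qquad b_l=\partial_{\xi_l}A:M-F_{\xi_l}.
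$$
Differentiating the equation gives $\mathcal Mv_l=F_vv_l$.

**Step 1: a viscosity inequality.** *If $\phi\in C^2$ and $\kappa-\phi$ has a local minimum at $\bar x\in V\setminus K$, then at $\bar x$*
$$
\mathcal M\phi\le C\Big[\kappa+\frac{\kappa^2}{s^2}+\Big(s+\frac\kappa s\Big)|A\nabla\phi|\Big]. \tag{2.2}
$$

We may assume $\phi(\bar x)=\kappa(\bar x)$. Let $e$ be a unit vector with $Me=\kappa e$ at $\bar x$. For a constant matrix $T$, put $Y(x)=e+T(x-\bar x)$. The function $\langle MY,Y\rangle-\phi|Y|^2$ is nonnegative near $\bar x$ and vanishes at $\bar x$.

Its gradient vanishes at $\bar x$, which gives $\nabla v_{ee}=\nabla\phi$. Contracting its Hessian with $A$ gives
$$
A:D^2\phi\le A:D^2v_{ee}+4\operatorname{tr}(M_eTA)+2(M-\kappa I):TAT^{\mathsf T}-4\,e\cdot TA\nabla\phi,
$$
where $M_e=D^2v_e$. Hence
$$
\mathcal M\phi\le\mathcal Mv_{ee}+4\operatorname{tr}(M_eTA)+2M:TAT^{\mathsf T}+4|T|\,|A\nabla\phi|. \tag{2.3}
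$$

Let $A'$ be the derivative of $A(\xi)$ in the direction $e$. Differentiate the equation once and twice along $e$. Using $\nabla v_e=\kappa e$ and (2.1), we obtain at $\bar x$
$$
A:M_e=F_vv_e+O(\kappa/s),\qquad
\mathcal Mv_{ee}=-2\kappa A':M_e+F_{vv}v_e^2+O(\kappa+\kappa^2/s^2).
$$
Now choose
$$
T=\frac\kappa2A'A^{-1}+\theta I,\qquad\theta=-\frac{F_vv_e}{F}=O(s).
$$
Then $|T|\le C(s+\kappa/s)$, and
$$
\begin{aligned}
4\operatorname{tr}(M_eTA)&=2\kappa A':M_e+4\theta F_vv_e+O(\kappa),\\
2M:TAT^{\mathsf T}&=2\theta^2F+2\kappa\theta\,A':M+\tfrac12\kappa^2(A'A^{-1}A'):M\\
&=2\theta^2F+O(\kappa+\kappa^2/s^2).
\end{aligned}
$$
The terms containing $A':M_e$ cancel in (2.3). Apart from the error terms, what remains is
$$
F_{vv}v_e^2+4\theta F_vv_e+2\theta^2F=(F_{vv}-2F_v^2/F)\,v_e^2.
$$
This is nonpositive because $1/F$ is convex in $v$. So (2.2) holds.

**Step 2: $\kappa>0$ in $\Omega\setminus K$.** Since $V$ was arbitrary, (2.2) shows that $\kappa$ satisfies
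$$
A:D^2\kappa\le C(\kappa+|\nabla\kappa|)
$$
in the viscosity sense, locally in $\Omega\setminus K$. The set $\Omega\setminus K$ is connected, because $K$ is compact and convex and $N\ge2$. Hopf's strong maximum principle, whose proof uses only smooth barriers, shows that either $\kappa>0$ or $\kappa\equiv0$ there.

If $\kappa\equiv0$, then $\nabla v(\Omega)$ is a null set by the area formula. However, $\min_{\partial V}v>\min v$, so for every small $\eta\in\mathbb R^N$ the function $v(x)-\eta\cdot x$ has an interior minimum in $V$. Thus $\nabla v(\Omega)$ contains a ball, a contradiction.

**Step 3: $\kappa\ge\varepsilon s$ in $V\setminus K$ for some $\varepsilon>0$.** Fix $1<\nu<\min\{p,2\}$. For $0<\varepsilon\le1$ put
$$
\phi=\varepsilon\,\Phi(\nabla v),\qquad\Phi(\xi)=|\xi|+|\xi|^\nu.
$$
We have $D^2\Phi\ge cs^{\nu-2}I$. By Cauchy–Schwarz, $\operatorname{tr}(MAM)\ge(A:M)^2/\operatorname{tr}A\ge cs^{2-p}$. Therefore
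$$
\mathcal M\phi=\varepsilon\big(D^2\Phi:MAM+F_v\nabla\Phi\cdot\xi\big)\ge\varepsilon\,(cs^{\nu-p}-C).
$$
Also $|A\nabla\phi|=\varepsilon|AM\nabla\Phi|\le C\varepsilon$.

Suppose $\kappa-\phi$ has a negative local minimum in $V\setminus K$. At that point $\kappa\le C\varepsilon s$, so (2.2) gives $\mathcal M\phi\le C\varepsilon$. Since $\nu<p$, it follows that $s\ge s_0$ at that point, where $s_0>0$ is *independent of $\varepsilon$*.

Decrease $s_0$ so that $s\ge s_0$ on $\partial V$. By Step 2, we can choose $\varepsilon$ so small that $\kappa\ge\phi$ on the compact set $\overline V\cap\{s\ge s_0\}$. Moreover, $\kappa-\phi\ge-\phi\to0$ as $x\to K$. A negative infimum of $\kappa-\phi$ would therefore be attained at a point of $V$ where $0<s<s_0$, which is impossible. So $\kappa\ge\phi\ge\varepsilon s$.

**Step 4: conclusion.** For small $t>0$, the set $K_t=\{v\le\min v+t\}$ is a smooth convex body contained in $V$. By Step 3, its principal curvatures are at least $\varepsilon$. By Blaschke's rolling theorem [Sc, §3.2], each point of $\partial K_t$ lies on the boundary of a ball of radius $1/\varepsilon$ that contains $K_t$.

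Let $y,z\in K_t$ be distinct. Their midpoint is within $(\varepsilon^{-2}-|y-z|^2/4)^{1/2}$ of the centre of each such ball. Its distance from $\partial K_t$ is therefore at least
$$
2r:=\varepsilon|y-z|^2/8.
$$
By convexity, $|\nabla v|\le t/r$ on the ball of radius $r$ about the midpoint. Testing the equation with a cutoff function on this ball gives $r^N\le Cr^{N-1}(t/r)^{p-1}$, that is, $r\le Ct^{1/p'}$. Hence
$$
\operatorname{diam}K_t\le Ct^{1/(2p')}.
$$
So $K$ is a single point $x_0$, and the lower bounds in (1.1) hold.

Finally, the Jacobian of $|\nabla v|^{p-2}\nabla v$ is $AM$, which is bounded in $V\setminus\{x_0\}$. Hence $|\nabla v|^{p-1}\le C|x-x_0|$ near $x_0$, which gives the upper bound in (1.1). ∎

## 3. The dual equation

From now on $p>2$ and $u$ is the first eigenfunction. **Constants $c,C,C_0,C_1,C_2$ depend only on $N$ and $p$.**

Theorem B is scale invariant, so we assume that the eigenvalue is $1$ and that $\max u=1$. Domain monotonicity of the eigenvalue then gives $d\ge c$.

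Put $w=-\log u\ge0$, $\xi=\nabla w$, $s=|\xi|$ and $M=D^2w$. Then
$$
A(\xi):M=F(\xi):=1+(p-1)s^p\qquad\text{in }\Omega\setminus\{x_0\}.
$$
Convexity and $w(x_0)=0$ give $w\le sd$. Also $w\to\infty$ at $\partial\Omega$.

By Theorem A, $\nabla w:\Omega\to\mathbb R^N$ is a homeomorphism, and it is a diffeomorphism away from $x_0$. We use it to identify functions of $x$ with functions of $\xi$. The Legendre transform $g$ of $w$ is convex and satisfies
$$
g\in C^1(\mathbb R^N)\cap C^\infty(\mathbb R^N\setminus\{0\}),\qquad\nabla g(\mathbb R^N)=\Omega,\qquad D^2g=M^{-1}.
$$
Theorem B is the assertion that
$$
\beta:=\sup_{\xi\ne0}\lambda_{\max}\big(D^2g(\xi)\big)\le Cd^2. \tag{3.1}
$$

For $\xi\ne0$ define
$$
a=\frac AF,\qquad m=\frac{s^{p-2}}F,\qquad P=a^{1/2}Ma^{1/2},\qquad\Sigma=MaM=a^{-1/2}P^2a^{-1/2},
$$
and let $\mathcal L=\Sigma:D^2_\xi$. Then $mI\le a\le(p-1)mI$, $P>0$ and $\operatorname{tr}P=1$. Consequently
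$$
\operatorname{tr}\Sigma\asymp1/m,\qquad m\le1,\qquad\text{and}\qquad m\asymp s^{-2}\ \text{ for }s\ge1. \tag{3.2}
$$

In the variable $x$, the operator $\mathcal L$ has divergence form:
$$
F\,\mathcal L\psi=u^{-p}\operatorname{div}_x\big(u^pA\nabla_x\psi\big). \tag{3.3}
$$
Indeed, the right-hand side vanishes for $\psi=w_k$, because $\operatorname{div}(A\nabla w_k)=\partial_k[F(\nabla w)]=p\,A\nabla w\cdot\nabla w_k$. Formula (3.3) then follows from the chain rule. In particular,
$$
\mathcal Lw=(p-1)(1-s^p)/F. \tag{3.4}
$$

Fix a cutoff $\zeta\in C_c^\infty(\{|\xi|<1\})$ equal to $1$ near $0$, and set
$$
\Theta=\zeta(\xi)\,|\xi|^p/p\in C^2(\mathbb R^N),\qquad f=g-\Theta.
$$
For $0\le t\le1$ and $h\in\mathbb R^N$, write
$$
\delta_{t,h}f(\xi)=(1-t)f(\xi-th)+tf(\xi+(1-t)h)-f(\xi).
$$

**Convention at the origin.** We set $D^2f(0)=0$. This is the Hessian at $0$ of the $C^2$ function $g(0)+\nabla g(0)\cdot\eta-\Theta(\eta)$, which touches $f$ from below at $0$. Below, we differentiate $\delta_{t,h}f$ twice only at maximum points with $\xi\ne0$. If one of the two outer points is $0$, we replace $f$ in that term by this minorant, and the point remains a maximum point.

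Let $\sigma_2$ denote the second elementary symmetric function of the eigenvalues. Put
$$
Q=\frac{\sigma_2(P)}{s^2},\qquad\mathcal E=Q+\frac{\operatorname{tr}\Sigma}{(1+s)^4}.
$$
Note that $0\le Q\le s^{-2}$. By (3.2), $\mathcal E\le Cm$ for $s\ge1$.

**Lemma 2.** *For $\xi\ne0$, $0\le t\le1$ and $|h|\le1$,*
$$
\mathcal L(\delta_{t,h}f)(\xi)\ge-C_0\,t(1-t)|h|^2\,\mathcal E(\xi).
$$

*Proof.* Fix $\xi$, and let $\Sigma$, $s$ and $Q$ denote the values at $\xi$. Decompose
$$
\Sigma:D^2f(\eta)=S(\eta)+\Sigma:E(\eta),
$$
where
$$
S(\eta)=\Sigma:\big(D^2g(\eta)-a(\eta)\big),\qquad E=a-D^2\Theta,\qquad S(0)=0,\quad E(0)=0.
$$

Near the origin $E=-(p-1)|\eta|^pA/F$, and $|\eta|^pA$ is homogeneous of degree $2p-2>2$. For $|\eta|\ge1$ we have $E=a$. So $E\in C^2(\mathbb R^N)$ and $|D^2E(\eta)|\le C(1+|\eta|)^{-4}$. It follows that
$$
|\Sigma:\delta_{t,h}E(\xi)|\le Ct(1-t)|h|^2(1+s)^{-4}\operatorname{tr}\Sigma. \tag{3.5}
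$$

To treat $S$, let $\eta\ne0$ and put
$$
Z=a(\eta)^{1/2}a(\xi)^{-1/2}P(\xi),\qquad W=(ZZ^{\mathsf T})^{1/2}.
$$
Then $W^2=a(\eta)^{1/2}\Sigma\,a(\eta)^{1/2}$. Since $D^2g=a^{1/2}P^{-1}a^{1/2}$ and $\operatorname{tr}P(\eta)=1$, Cauchy–Schwarz gives
$$
S(\eta)=\operatorname{tr}\big(W^2P(\eta)^{-1}\big)-\operatorname{tr}W^2\ge(\operatorname{tr}W)^2-\operatorname{tr}W^2=2\operatorname{tr}\Lambda^2W\ge0.
$$
Here $\Lambda^2$ denotes the second exterior power. We have $Z=WO$ with $O$ orthogonal, so $\operatorname{tr}\Lambda^2W\ge\operatorname{tr}\Lambda^2Z$. Thus
$$
S(\eta)\ge S_0(\eta):=2\operatorname{tr}\Big[\Lambda^2\big(a(\eta)^{1/2}a(\xi)^{-1/2}\big)\,\Lambda^2P(\xi)\Big].
$$
At $\eta=\xi$ both sides equal $2\sigma_2(P(\xi))=2Qs^2$.

On the ball $|\eta-\xi|\le s/2$, the $j$-th derivatives of $a(\eta)^{1/2}a(\xi)^{-1/2}$ are bounded by $Cs^{-j}$ for $j=0,1,2$. The matrix $\Lambda^2P(\xi)$ is positive with trace $Qs^2$. Hence $|D^jS_0|\le CQs^{2-j}$ on this ball, and there
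$$
S(\eta)\ge S(\xi)+\nabla S_0(\xi)\cdot(\eta-\xi)-CQ|\eta-\xi|^2.
$$
After enlarging $C$, the right-hand side is nonpositive for $|\eta-\xi|\ge s/2$. Since $S\ge0$, the inequality then holds for every $\eta\in\mathbb R^N$.

Averaging it over the two outer points gives $\delta_{t,h}S(\xi)\ge-CQ\,t(1-t)|h|^2$. Together with (3.5), this proves the lemma. ∎

## 4. A bounded corrector

In this section we absorb the error $\mathcal E$ near $\xi=0$, with constants independent of $\Omega$. All balls and integrals are in the variable $x$.

Put
$$
\gamma=\frac{p-2}{p-1}\in(0,1),\qquad J=\min\{s,2\}^{p-1},\qquad\omega=J^\gamma,
$$
and extend $J$ by $2^{p-1}$ outside $\Omega$. The set $\{s\le2\}$ is a compact subset of $\Omega$. On it, away from $x_0$, the Jacobian $AM$ of $|\nabla w|^{p-2}\nabla w$ satisfies $|AM|\le CF\le C$. So $J$ is Lipschitz on $\mathbb R^N$, with a constant $C_*=C_*(N,p)\ge1$.

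**Lemma 3.** *The weight $\omega$ belongs to the Muckenhoupt class $A_2(\mathbb R^N)$, with constant depending only on $N$ and $p$. Moreover, for every ball $B\subset\{s<2\}$ of radius $r\le1$,*
$$
\int_B(1+Q)\,dx\le Cr^{\gamma-2}\,\omega(B),\qquad\text{where }\ \omega(B)=\int_B\omega\,dx. \tag{4.1}
$$

*Proof.* We first show that, for every ball $B\subset\mathbb R^N$ of radius $r$ and every $0<\tau\le2$,
$$
|B\cap\{s<\tau\}|\le C\tau^{p-1}r^{N-1},\qquad\int_{B\cap\{s<\tau\}}\sigma_2(P)\,dx\le C\tau^{2p-2}r^{N-2}. \tag{4.2}
$$
On $\{0<s<\tau\}$ we have $a\le C\tau^{p-2}I$. Hence
$$
1=\operatorname{tr}P\le C\tau^{p-2}\sum_iw_{ii},\qquad\sigma_2(P)\le C\tau^{2p-4}\sum_{i<j}(w_{ii}w_{jj}-w_{ij}^2).
$$
On a line parallel to $e_i$, the function $w_i$ is increasing. So the integral of $w_{ii}$ over the part of the line where $0<s<\tau$ is at most $2\tau$.

On a plane parallel to $e_i$ and $e_j$, the map $(w_i,w_j)$ is injective by strict convexity. So the integral of its Jacobian $w_{ii}w_{jj}-w_{ij}^2$ over the part of the plane where $0<s<\tau$ is at most $\pi\tau^2$. Fubini's theorem now gives (4.2).

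Let $b=\sup_BJ$. There are two cases.

* **Case I: $b\ge4C_*r$.** Then $J\ge b/2$ on $B$.
* **Case II: $b<4C_*r$.** Then (4.2) gives $|B\cap\{J<y\}|\le C(y/b)|B|$ for $0<y\le b$.

Since $\gamma<1$, in both cases $\int_B\omega^{-1}\le Cb^{-\gamma}|B|$. As $\omega\le b^\gamma$ on $B$, this proves the $A_2$ bound. By Cauchy–Schwarz it also gives $\omega(B)\ge cb^\gamma r^N$.

Now let $B\subset\{s<2\}$ and $r\le1$. In Case I,
$$
1+Q\le5s^{-2}=5J^{\gamma-2}\omega\le Cr^{\gamma-2}\omega\qquad\text{on }B.
$$
In Case II, the first estimate in (4.2) gives $|B|\le Cbr^{N-1}$. Summing the second estimate over dyadic ranges of $s$ gives $\int_BQ\le Cb^{2\gamma}r^{N-2}$; the sum converges because $2p-4>0$. Since $b\le Cr$ and $r\le1$, both bounds are at most $Cb^\gamma r^{N+\gamma-2}$. This proves (4.1). ∎

We use the following theorem of Fabes, Jerison and Kenig [FJK, Theorem 3.3].

> Let $\omega\in A_2(\mathbb R^N)$, and let $\mathcal A$ be a symmetric measurable matrix field with $\mathcal A\asymp\omega I$. The Dirichlet Green function of $-\operatorname{div}(\mathcal A\nabla\cdot)$ on a ball $B$ of radius $R$ satisfies
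> $$
> G_B(x,z)\asymp\int_{|x-z|}^R\frac{r\,dr}{\omega(B(x,r))}\qquad\text{for }x,z\in\tfrac14B. \tag{4.3}
> $$
> The constants depend only on $N$, the $A_2$ constant and the ellipticity constants.

**Lemma 4.** *There is a continuous function $\chi$ of $\xi\in\mathbb R^N\setminus\{0\}$, with $0\le\chi\le C_1$, that has the following properties.*

1. *At each point with $0<s\le2$, $\chi$ is touched from above by a function $\tilde\chi$, smooth near that point, such that $\mathcal L\tilde\chi+C_0\mathcal E\le-1$ at the point.*
2. *On $\{s>2\}$, $\chi$ is smooth, $|\nabla_\xi\chi|\le C_1$, and $\mathcal L\chi+C_0\mathcal E\le C_1m$.*

*There is also a smooth function $\Pi\ge0$ on $\mathbb R^N\setminus\{0\}$ that tends to $\infty$ as $s\to0$ and as $s\to\infty$, such that $\mathcal L\Pi$ is bounded above and $\mathcal L\Pi\le0$ on $\{s>2\}$.*

*Proof.* Let $r_0=1/(8C_*)$. For $y\in\{s\le1\}$ put $B=B(y,r_0)$. On $8B$ we have $J\le2<2^{p-1}$, so $8B\subset\{s<2\}$. In particular $|\nabla w|\le2$ on $8B$. Hence, on $8B$,
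$$
\rho:=\big(u/u(y)\big)^p\asymp1,\qquad F\asymp1,\qquad\mathcal A:=\rho A\asymp\omega I.
$$
Extend $\mathcal A$ by $\omega I$ outside $8B$. For $x\in B$, the inequality $G_B\le G_{4B}$, together with (4.3), Fubini's theorem and (4.1), gives
$$
\int_BG_B(x,z)\big(1+Q(z)\big)\,dz\le C\int_0^{4r_0}r^{\gamma-1}\,dr\le C.
$$
Since $\omega\le2^{p-2}$, (4.3) also gives $G_B\ge c$ on $\frac14B\times\frac14B$. So there is a constant $k_1=k_1(N,p)\ge1$ such that
$$
\psi_y(x)=\int_BG_B(x,z)\,\big(Q(z)-k_1\big)\,\rho(z)F(\nabla w(z))\,dz
$$
satisfies $|\psi_y|\le C$ on $B$ and $\psi_y<0$ on $\frac14B$.

Away from $x_0$, the coefficients and the source are smooth and the operator is locally uniformly elliptic. Therefore $\psi_y$ is smooth in $B\setminus\{x_0\}$ and vanishes continuously on $\partial B\setminus\{x_0\}$. By (3.3),
$$
\mathcal L\psi_y=k_1-Q\qquad\text{in }B\setminus\{x_0\}.
$$
Extend $\psi_y$ by zero outside $B$.

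Cover the compact set $\{s\le1\}$ by finitely many balls $B(y_j,r_0/4)$ with $s(y_j)\le1$, and put
$$
\chi_0=\min\{0,\psi_{y_1},\dots,\psi_{y_n}\}.
$$
This function is continuous away from $x_0$ and vanishes for $s\ge2$. It satisfies $-C\le\chi_0\le0$, however large $n$ is.

Where $\chi_0<0$, it is touched from above by one of the $\psi_{y_j}$, at an interior point of the corresponding ball. Where $\chi_0=0$, it is touched from above by the zero function; at such a point $s>1$, so $Q\le k_1$. In both cases the touching function $\psi$ satisfies $\mathcal L\psi\le k_1-Q$.

Fix $\varphi\in C_c^\infty(\{|\xi|<3\})$ with $\varphi=-|\xi|^2$ for $|\xi|\le2$, and set
$$
\chi=C_0\chi_0+k_2\varphi+k_3.
$$
For $0<s\le2$, the touching function $\tilde\chi=C_0\psi+k_2\varphi+k_3$ satisfies
$$
\mathcal L\tilde\chi+C_0\mathcal E\le C_0k_1+(C_0-2k_2)\operatorname{tr}\Sigma.
$$
By (3.2), $\operatorname{tr}\Sigma\ge c$. So property 1 holds for a large $k_2=k_2(N,p)$. Choose $k_3=k_3(N,p)$ so that $\chi\ge0$. For $s>2$ we have $\chi=k_2\varphi+k_3$, and property 2 follows from (3.2) and $\mathcal E\le Cm$.

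Finally, take $y=x_0$ and a cutoff $0\le\zeta_0\in C_c^\infty(B)$ equal to $1$ near $x_0$. Put
$$
\Pi=w+\zeta_0\,G_B(x_0,\cdot).
$$
Since $\omega(B(x_0,r))\le Cr^N$ and $N\ge2$, (4.3) shows that $\Pi\to\infty$ at $x_0$. Also $\Pi\to\infty$ at $\partial\Omega$. The function $\mathcal L(\zeta_0G_B(x_0,\cdot))$ is smooth with compact support in $B\setminus\{x_0\}$. The remaining claims follow from (3.4). ∎

## 5. Proof of Theorem B

### Step 1: $\beta$ is finite

Fix $0<|h|\le1$ and put
$$
U=4|h|^{-2}\delta_{1/2,h}f-\chi.
$$
This function is bounded, because $f$ is Lipschitz. Since $f$ is smooth on $\{1\le s\le3\}$, we have $U\le C_\Omega$ on the sphere $\{s=2\}$, where $C_\Omega$ may depend on $\Omega$ but not on $h$.

If $\varepsilon>0$ is so small that $\varepsilon\mathcal L\Pi<1$, then Lemmas 2 and 4(1) show that $U-\varepsilon\Pi$ has no local maximum in $\{0<s<2\}$. It tends to $-\infty$ at the origin. Letting $\varepsilon\to0$ gives $U\le C_\Omega$ for $0<s\le2$.

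For $s>2$, Lemmas 2 and 4(2) give $\mathcal LU\ge-C_1m$. By (3.4), (3.2) and $w\le sd$,
$$
\mathcal L\frac1{1+w}\ge\frac{-\mathcal Lw}{(1+w)^2}\ge\frac{c\,m}{d^2}.
$$
So for large $C$ the function $U+Cd^2(1+w)^{-1}-\varepsilon\Pi$ has no local maximum in $\{s>2\}$. It tends to $-\infty$ at infinity. Letting $\varepsilon\to0$ gives $U\le C_\Omega+Cd^2$ for $s\ge2$.

Letting $h\to0$ along each direction, we conclude that $\beta<\infty$. In particular,
$$
\Sigma=MaM\ge m\beta^{-2}I. \tag{5.1}
$$

### Step 2: a three-point estimate

Fix a unit vector $e$ and a number $0<R\le1$. The gradient of $g$ takes values in $\Omega$, the gradient of $\Theta$ is bounded, and $d\ge c$. So the oscillation of $f_e=\partial_ef$ is at most $C_2d$. Therefore
$$
\delta_{t,re}f\le C_2d\;t(1-t)\,r\qquad(r\ge0). \tag{5.2}
$$
Set
$$
\mu=C_1(1+\beta^2R),\qquad\Gamma(r)=\frac{C_2d}R+\mu(R-r).
$$
For $\xi\ne0$, $0\le t\le1$ and $0\le r\le R$, define
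$$
\Psi(\xi,t,r)=\delta_{t,re}f(\xi)-t(1-t)r^2\big(\Gamma(r)+\chi(\xi)\big).
$$

**Claim: $\Psi\le0$.**

Suppose that $\Psi$ takes a value $2\theta>0$. By (5.2), $\Psi$ is bounded above. For all small $\varepsilon>0$, the function $\Psi-\varepsilon\Pi$ therefore attains a maximum, of value at least $\theta$, at some point $(\xi,t,r)$ with $\xi\ne0$.

By (5.2), at this point $r<R$ and $t(1-t)r\ge\theta/(C_2d)$. So the point is interior, and $t(1-t)r^2\ge\big(\theta/(C_2d)\big)^2$ independently of $\varepsilon$.

*Case $s\le2$.* Replace $\chi$ by the touching function $\tilde\chi$, and vary only $\xi$. Lemmas 2 and 4(1) give
$$
0\ge t(1-t)r^2-\varepsilon\mathcal L\Pi.
$$
This is false for small $\varepsilon$.

*Case $s>2$.* The outer points $\xi_1=\xi-tre$ and $\xi_2=\xi+(1-t)re$ are nonzero, so $\Psi$ is smooth near the maximum point. Put
$$
\Delta=f_e(\xi_2)-f_e(\xi_1),\qquad H=(1-t)f_{ee}(\xi_1)+tf_{ee}(\xi_2).
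$$
Let $\partial_e$ denote the derivative in $\xi$ along $e$. Direct differentiation gives
$$
\partial_r\,\delta_{t,re}f=t(1-t)\Delta,\qquad
\partial_t^2\,\delta_{t,re}f=r^2H-2r\Delta,\qquad
\partial_t\partial_e\,\delta_{t,re}f=\Delta-rH.
$$
The condition $\partial_r\Psi=0$ says that $\Delta=2r(\Gamma+\chi)-\mu r^2$. Hence
$$
\begin{aligned}
(\partial_t^2+r\,\partial_t\partial_e)\Psi
&=-r\Delta+2r^2(\Gamma+\chi)-(1-2t)r^3\partial_e\chi\\
&=r^3\big(\mu-(1-2t)\partial_e\chi\big)\ \ge\ C_1\beta^2R\,r^3.
\end{aligned} \tag{5.3}
$$

Put $\tau=m\beta^{-2}$. At the maximum point consider the operator
$$
\mathcal K=(\Sigma-\tau\,e\otimes e):D_\xi^2+\tau\Big(\partial_e+\frac2r\partial_t\Big)^2
=\mathcal L+\frac{4\tau}{r^2}\big(\partial_t^2+r\,\partial_t\partial_e\big).
$$
This is the reflection coupling: along $\partial_e+\frac2r\partial_t$, the middle point moves with velocity $e$ and both outer points move with velocity $-e$.

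By (5.1), $\mathcal K$ is degenerate elliptic, so $\mathcal K(\Psi-\varepsilon\Pi)\le0$ at the maximum point. On the other hand, Lemmas 2 and 4 give $\mathcal L\Psi\ge-C_1m\,t(1-t)r^2$ and $\mathcal K\Pi=\mathcal L\Pi\le0$. Together with (5.3), this yields
$$
\mathcal K(\Psi-\varepsilon\Pi)\ge C_1m\,r\,\big(4R-t(1-t)r\big)>0.
$$
This contradiction proves the claim.

### Step 3: conclusion

Take $t=\frac12$ in $\Psi\le0$, divide by $r^2/4$, and let $r\to0$. For $\xi\ne0$ we obtain
$$
\tfrac12f_{ee}(\xi)\le\frac{C_2d}R+C_1(1+\beta^2R)R+C_1.
$$
Since $e$ is arbitrary and $D^2\Theta$ is bounded,
$$
\beta\le C\Big(\frac dR+\beta^2R^2+1\Big)\qquad\text{for every }0<R\le1.
$$

If $\beta^2\le d$, then $\beta\le Cd^2$, because $d\ge c$. Otherwise take $R=(d/\beta^2)^{1/3}$. This gives
$$
\beta\le C(\beta d)^{2/3}+C.
$$
As $\beta$ is finite, Young's inequality yields $\beta\le C(d^2+1)\le Cd^2$, which is (3.1).

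Thus $D^2w\ge cd^{-2}I$ in $\Omega\setminus\{x_0\}$. Since $w\in C^1(\Omega)$, integrating along segments gives (1.2). ∎

## References

[AC] B. Andrews, J. Clutterbuck, *Proof of the fundamental gap conjecture*, J. Amer. Math. Soc. 24 (2011), 899–916.

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997), 265–288.

[BIS] P. Bryan, M. N. Ivaki, J. Scheuer, *Constant rank theorems for curvature problems via a viscosity approach*, Calc. Var. Partial Differential Equations 62 (2023).

[BL] H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976), 366–389.

[BMS1] W. Borrelli, S. Mosconi, M. Squassina, *Concavity properties for solutions to $p$-Laplace equations with concave nonlinearities*, Adv. Calc. Var. 17 (2024), 79–97.

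[BMS2] W. Borrelli, S. Mosconi, M. Squassina, *Uniqueness of the critical point for solutions of some $p$-Laplace equations in the plane*, Rend. Lincei Mat. Appl. 34 (2023), 61–88.

[CF] L. A. Caffarelli, A. Friedman, *Convexity of solutions of semilinear elliptic equations*, Duke Math. J. 52 (1985), 431–456.

[Ch] R. Chen, *Two-point estimates for the logarithmic $p$-flux of the first Dirichlet $p$-eigenfunction*, arXiv:2608.29195.

[CH] R. Chen, D. Hauer, *Fundamental gaps for the Dirichlet $p$-Laplacian on convex domains*, arXiv:2608.13443.

[DS] L. Damascelli, B. Sciunzi, *Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations*, Calc. Var. Partial Differential Equations 25 (2006), 139–159.

[FJK] E. B. Fabes, D. S. Jerison, C. E. Kenig, *The Wiener test for degenerate elliptic equations*, Ann. Inst. Fourier 32 (1982), no. 3, 151–182.

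[GS] M. Gallo, M. Squassina, *Concavity and perturbed concavity for $p$-Laplace equations*, J. Differential Equations 440 (2025), 113452; arXiv:2405.05404.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[Ke] A. U. Kennington, *Power concavity and boundary value problems*, Indiana Univ. Math. J. 34 (1985), 687–704.

[KL] N. J. Korevaar, J. L. Lewis, *Convex solutions of certain elliptic equations have constant rank Hessians*, Arch. Rational Mech. Anal. 97 (1987), 19–32.

[Ko] N. J. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983), 603–614.

[Sa] S. Sakaguchi, *Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 403–421.

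[Sc] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
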